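\documentclass[a4paper, oneside, 11pt]{article}
\usepackage[english]{babel}
\usepackage{latexsym,amsfonts,amsmath,amssymb,amsthm}
\title{\textbf{The maximal number of bands in a finite dimensional pre-Riesz space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\let\epsilon=\varepsilon
\let\phi=\varphi
\newcommand{\R}{\mathbb{R}}
\newcommand{\car}{\operatorname{car}}
\newcommand{\Lbar}{\overline{\Lambda}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\maketitle
\begin{abstract}
We prove that a pre-Riesz space of dimension $n+1\ge 2$ has at most $\binom{2n}{n}+2$ bands. For closed generating cones this optimal bound was conjectured by Kalauch, Lemmens and van Gaans, whose upper bound was doubly exponential. Equality holds exactly for the polyhedral cones with $2n-1$ or $2n$ facets in general position.

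The same authors asked whether there are at most $2^{n+1}$ directed bands. We show that the answer is negative for every $n\ge 3$. For polyhedral cones in general position we find the exact maximum, which grows like $\tau^{5n/2}$, where $\tau$ is the golden ratio. For arbitrary closed generating cones we find the maximal number of one-dimensional directed bands.
\end{abstract}

\section{Introduction}\label{sec1}

The bands of an $n$-dimensional Archimedean vector lattice are its $2^n$ coordinate subspaces. Van Gaans and Kalauch \cite{GaKa2006} carried the notions of disjointness and band over to partially ordered vector spaces. Their natural setting is the class of pre-Riesz spaces, which contains all directed Archimedean spaces, see \cite{Ha1993,KaGa2019}. In such a space a band and its disjoint complement need not span the whole space, and it is not obvious that a finite dimensional space has only finitely many bands.

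For closed generating cones, finiteness was established by Kalauch, Lemmens and van Gaans \cite{KLG2015}. They showed that in dimension $n+1$ there are at most $\frac14 2^{2^{n+1}}$ bands, gave examples with $\binom{2n}{n}+2$ bands, and conjectured that these examples are extremal. We are not aware of any later improvement of their bound. They also asked whether the number of \emph{directed} bands is at most $2^{n+1}$, as it is in a vector lattice. For projection bands, which are always directed, this estimate follows from the work of Gl\"uck \cite{Gl2020}.

In Section \ref{sec2} we describe disjointness in an arbitrary finite dimensional pre-Riesz space by linear functionals, and we list the bands for cones in general position. In Section \ref{sec3} we prove the conjecture. The result, Theorem \ref{thm:main}, does not require the space to be Archimedean, and it identifies all extremal spaces. It follows from a sharp inequality in which each band is weighted according to its dimension and that of its disjoint complement.

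Section \ref{sec4} deals with directed bands. We show that the bound $2^{n+1}$ fails from dimension four on, determine the maximum for cones in general position, and prove upper bounds for arbitrary closed generating cones. The exact maximal number of directed bands for arbitrary cones remains open.

We close the introduction with notation and the known results that we need.

Throughout, $X$ is a real vector space of dimension $n+1$, where $n\geq 1$, ordered by a cone $K$, and $X'$ is its dual. We write $M^u$ for the set of upper bounds of $M\subseteq X$. Two elements $x,y\in X$ are \emph{disjoint}, $x\perp y$, if
\[\{x+y,-x-y\}^u=\{x-y,-x+y\}^u.\]
For $M\subseteq X$ put $M^d:=\{y\in X\colon x\perp y\mbox{ for all }x\in M\}$. A \emph{band} is a linear subspace $B$ with $B^{dd}=B$. The bands $\{0\}$ and $X$ are called \emph{trivial}. A band $B$ is \emph{directed} if it is spanned by $B\cap K$. For $S\subseteq X'$ we write
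\[Z(S):=\{x\in X\colon \phi(x)=0\mbox{ for all }\phi\in S\}.\]

The space $X$ is \emph{pre-Riesz} if it has a \emph{vector lattice cover}, that is, if it is order isomorphic to an order dense linear subspace of a vector lattice $Y$. In that case two elements are disjoint in $X$ if and only if they are disjoint in $Y$ \cite[Theorem 4.1]{GaKa2006}. In particular, $x\perp x$ only for $x=0$. The cone of a pre-Riesz space is generating.

If $K$ is closed and generating, then $X$ is pre-Riesz and $K$ has an interior point $u$. Let $\Sigma$ be the set of positive functionals $\phi\in X'$ with $\phi(u)=1$, and let $\Lambda$ be the set of its extreme points. As $C(\Lbar)$ is a vector lattice cover of $X$ \cite[Theorem 10]{KLG2014}, we have the following description, see also \cite[Section 1]{KLG2015}.

\begin{theorem}\label{thm:rep}
If $K$ is closed and generating, then $K=\{x\in X\colon \phi(x)\ge0\mbox{ for all }\phi\in\Lbar\}$, and $x\perp y$ if and only if $\phi(x)\phi(y)=0$ for all $\phi\in\Lbar$.
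\end{theorem}

A closed generating cone is polyhedral exactly when $\Lambda$ is finite. In that case $\Sigma$ is an $n$-dimensional polytope, and its $m\ge n+1$ vertices are the normalized functionals that define the $m$ facets of $K$ \cite[Section 4]{KLG2015}. We say that $K$ is \emph{in general position} if it is a generating polyhedral cone and any $n+1$ elements of $\Lambda$ are linearly independent.

\section{Disjointness in terms of functionals}\label{sec2}

From now on $X$ is a pre-Riesz space. The counting argument in Section \ref{sec3} depends on the order only through the following notion.

\begin{definition}
A set $V\subseteq X'\setminus\{0\}$ \emph{determines disjointness} if no two of its elements are proportional and, for all $x,y\in X$,
\[x\perp y\quad\Longleftrightarrow\quad \phi(x)\phi(y)=0\mbox{ for all }\phi\in V.\]
\end{definition}

For a closed cone we can take $V=\Lbar$. In general we obtain such a set from prime ideals, at the price of admitting functionals that are not positive.

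\begin{proposition}\label{prop:V}
There is a set $V$ that determines disjointness and has the following property: if $V$ is finite, then $K$ is closed.
\end{proposition}
\begin{proof}
Regard $X$ as a subspace of a vector lattice cover $Y$. For each prime ideal $P$ of $Y$ the quotient $Y/P$ is totally ordered and the quotient map $\pi_P$ is a Riesz homomorphism. Moreover, the intersection of all prime ideals is $\{0\}$, see \cite[Section 33]{LZ1971}. Apply this to $x^-$ and to $|x|\wedge|y|$. We find that $x\ge0$ if and only if $\pi_P(x)\ge 0$ for all $P$, and that $x\perp y$ if and only if every $P$ contains $x$ or $y$.

Consider all non-zero functionals on $X$ that vanish on $X\cap P$ for some $P$, and let $V$ contain one of them from each class of proportional functionals. If $x\perp y$, then $\phi(x)\phi(y)=0$ for all $\phi\in V$. If $x\not\perp y$, then some $P$ contains neither $x$ nor $y$. The annihilator of $X\cap P$ in $X'$ is not a union of two proper subspaces, so it contains a functional $\phi$ with $\phi(x)\phi(y)\neq0$. Thus $V$ determines disjointness.

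If $V$ is finite, then each $X\cap P$ has codimension at most one in $X$. Then $\pi_P(X)$ is a totally ordered vector space of dimension at most one, so $\{x\in X\colon \pi_P(x)\ge0\}$ is either $X$ or a closed half-space. The cone $K$ is the intersection of these sets.
\end{proof}

Suppose that $V$ determines disjointness. In analogy with \cite{KLG2015}, the \emph{carrier} of $M\subseteq X$ with respect to $V$ is
\[\car(M):=\{\phi\in V\colon \phi(x)\neq0\mbox{ for some }x\in M\}.\]
Directly from the definitions we get
\begin{equation}\label{eq:car}
M^d=Z(\car(M)).
\end{equation}
In particular,
\begin{equation}\label{eq:alt}
\mbox{every $\phi\in V$ vanishes on $M$ or on $M^d$.}
\end{equation}
Also $Z(V)=X^d=\{0\}$, so a band $B$ is non-trivial if and only if both $B$ and $B^d$ are non-zero.

The next lemma extends the computation made in \cite[Section 4]{KLG2015} for cones with $2n$ facets.

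\begin{lemma}\label{lem:gp}
Let $K$ be in general position with $m$ facets. Then $S\mapsto Z(S)$ is a bijection from the sets $S\subseteq\Lambda$ with $m-n\le|S|\le n$ onto the non-trivial bands. For such a set $S$ the following holds:
\begin{itemize}
\item[(i)] $Z(S)^d=Z(\Lambda\setminus S)$ and $\dim Z(S)=n+1-|S|$;
\item[(ii)] $Z(S)$ is directed if and only if some $x\in K$ satisfies $\{\phi\in\Lambda\colon\phi(x)=0\}=S$, that is, if and only if $S$ is the vertex set of a face of $\Sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $V=\Lambda$. If $|S|\le n$, then $S$ is linearly independent and its span contains no other element of $\Lambda$. Hence $\dim Z(S)=n+1-|S|$ and $\car(Z(S))=\Lambda\setminus S$. So $Z(S)$ determines $S$, and $Z(S)^d=Z(\Lambda\setminus S)$ by \eqref{eq:car}. If also $|\Lambda\setminus S|\le n$, the same argument applies to $\Lambda\setminus S$, and $Z(S)$ is a non-trivial band.

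Conversely, let $B$ be a non-trivial band and put $S:=\car(B^d)$. Then $B=Z(S)$, and $\Lambda\setminus S$ vanishes on $B^d$. As $B$ and $B^d$ are non-zero, $|S|\le n$ and $|\Lambda\setminus S|\le n$.

It remains to prove (ii). If $Z(S)$ is spanned by finitely many positive vectors, then their sum $x$ vanishes on $S$ and is strictly positive on $\car(Z(S))=\Lambda\setminus S$. Conversely, given such an $x$ and any $y\in Z(S)$, we have $y+tx\in Z(S)\cap K$ for large $t$, so $Z(S)$ is directed.
\end{proof}

\begin{example}\label{ex:cyclic}
Let $n\ge2$ and $m\ge n+1$. Let $X_{m,n}$ be the space of real polynomials of degree at most $n$, ordered by the cone of those that are non-negative at $1,\ldots,m$. Take $u=1$. Then $\Sigma$ is the convex hull of the $m$ point evaluations. Each of them is a vertex, as the polynomials $(t-i)^2$ show, and any $n+1$ of them are linearly independent. So the cone is in general position with $m$ facets. The polytope $\Sigma$ is the \emph{cyclic polytope} $C(m,n)$.
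\end{example}

\section{The number of bands}\label{sec3}

We can now state the main result.

\begin{theorem}\label{thm:main}
A pre-Riesz space of dimension $n+1\ge2$ has at most
\[\binom{2n}{n}+2\]
bands. Equality holds if and only if its cone is in general position and has $2n-1$ or $2n$ facets.
\end{theorem}

The bound is attained for every $n$, by $\R^2$ with the standard cone if $n=1$ and by $X_{2n,n}$ if $n\ge2$. We will derive Theorem \ref{thm:main} from a weighted inequality.

\begin{theorem}\label{thm:weighted}
Let $p,q\ge1$ be integers with $p+q\le n+1$. Then
\begin{equation}\label{eq:weighted}
\sum_{B}\binom{\dim B+\dim B^d-p-q}{\dim B-p}\le\binom{2n+2-p-q}{n+1-p},
\end{equation}
where $B$ ranges over the bands in $X$ with $\dim B\ge p$ and $\dim B^d\ge q$. For $p=q=1$ equality holds if and only if $K$ is in general position and has at most $2n$ facets.
\end{theorem}

The inequality is sharp for all $p$ and $q$. Indeed, by Lemma \ref{lem:gp}, a cone in general position with $2n+2-p-q$ facets has $\binom{2n+2-p-q}{n+1-p}$ bands $B$ with $\dim B=p$ and $\dim B^d=q$.

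The idea of the proof is to confine $B$ and $B^d$ to two independently chosen subspaces, which makes an induction possible. Fix $p$ and $q$. For linear subspaces $U,W$ of $X$ put
\[w(U,W):=\binom{\dim U+\dim W-p-q}{\dim U-p}\]
if $\dim U\ge p$ and $\dim W\ge q$, and $w(U,W):=0$ otherwise. Define
\[s(U,W):=\sum_{B} w(B,B^d)\in[0,\infty],\]
where the sum is taken over all bands $B$ with $B\subseteq U$ and $B^d\subseteq W$.

Let $V$ determine disjointness, and suppose that $\phi\in V$ vanishes neither on $U$ nor on $W$. By \eqref{eq:alt},
\begin{equation}\label{eq:branch}
s(U,W)\le s(U\cap\ker\phi,W)+s(U,W\cap\ker\phi).
\end{equation}
On the other hand, Pascal's rule gives
\begin{equation}\label{eq:pascal}
w(U\cap\ker\phi,W)+w(U,W\cap\ker\phi)\le w(U,W),
\end{equation}
with equality unless $\dim U=p$ and $\dim W=q$.

\begin{lemma}\label{lem:count}
For all linear subspaces $U$ and $W$ of $X$ one has $s(U,W)\le w(U,W)$.
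\end{lemma}
\begin{proof}
We use induction on $\dim U+\dim W$. Suppose first that $W\subseteq U^d$, which includes the case that $U$ or $W$ is $\{0\}$. If $B$ is a band with $B\subseteq U$ and $B^d\subseteq W$, then
\[U\subseteq W^d\subseteq B^{dd}=B\qquad\mbox{and}\qquad W\subseteq U^d\subseteq B^d.\]
So $B=U$ and $B^d=W$. The sum $s(U,W)$ is therefore empty or consists of the single term $w(U,W)$.

If $W\not\subseteq U^d$, there are $x\in U$, $y\in W$ and $\phi\in V$ with $\phi(x)\phi(y)\ne0$. The assertion then follows from \eqref{eq:branch}, the induction hypothesis and \eqref{eq:pascal}.
\end{proof}

To treat the case of equality, we use the freedom to choose $\phi$ in \eqref{eq:branch}.

\begin{lemma}\label{lem:equal}
Let $p=q=1$ and suppose that $s(X,X)=w(X,X)$. If $V$ determines disjointness, then every subset of $V$ with at most $n+1$ elements is linearly independent, and $|V|\le 2n$.
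\end{lemma}
\begin{proof}
Suppose that $V$ has a minimal linearly dependent subset with at most $n+1$ elements. No two elements of $V$ are proportional, so we can write this subset as $\{\phi_1,\ldots,\phi_k,\alpha,\beta\}$ with $1\le k\le n-1$. Put $U_0:=X$ and $U_j:=Z(\{\phi_1,\ldots,\phi_j\})$, so that $\dim U_j=n+1-j$.

We claim that $s(U_j,X)=w(U_j,X)$ for $j=0,\ldots,k$. For $j=0$ this is the assumption. If it holds for $j-1$, then \eqref{eq:branch}, Lemma \ref{lem:count} and \eqref{eq:pascal} give
\begin{align*}
w(U_{j-1},X)&\le s(U_j,X)+s(U_{j-1},\ker\phi_j)\\
&\le w(U_j,X)+w(U_{j-1},\ker\phi_j)\le w(U_{j-1},X).
\end{align*}
Hence it holds for $j$.

Let $U:=U_k$ and $r:=\dim U-1\ge1$. By minimality, the restrictions of $\alpha$ and $\beta$ to $U$ are non-zero and proportional. Consider a band $B\subseteq U$. Either $B\subseteq U\cap\ker\alpha$, or neither $\alpha$ nor $\beta$ vanishes on $B$. In the second case \eqref{eq:alt} shows that $B^d$ lies in $W:=\ker\alpha\cap\ker\beta$, which has dimension $n-1$. Therefore
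\[\binom{r+n}{r}=s(U,X)\le s(U\cap\ker\alpha,X)+s(U,W)\le\binom{r+n-1}{r-1}+\binom{r+n-2}{r}.\]
This contradicts Pascal's rule, because $\binom{r+n-2}{r}<\binom{r+n-1}{r}$. The first assertion is proved.

As $s(X,X)>0$, there is a non-trivial band $B$. By the first assertion, at most $n$ elements of $V$ vanish on $B$ and at most $n$ vanish on $B^d$. So $|V|\le2n$ by \eqref{eq:alt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Inequality \eqref{eq:weighted} is Lemma \ref{lem:count} with $U=W=X$.

Let $p=q=1$ and assume that equality holds. By Lemma \ref{lem:equal}, the set $V$ of Proposition \ref{prop:V} is finite, so $K$ is closed. We can then apply Lemma \ref{lem:equal} to $V=\Lbar$. It shows that $K$ is in general position and has at most $2n$ facets.

Conversely, let $K$ be in general position with $m\le 2n$ facets. By Lemma \ref{lem:gp} and Vandermonde's identity, the left hand side of \eqref{eq:weighted} equals
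\begin{equation}\label{eq:vander}
\sum_{k=m-n}^{n}\binom mk\binom{2n-m}{n-k}=\binom{2n}{n}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p=q=1$ the sum in \eqref{eq:weighted} runs over all non-trivial bands, and every term is at least $1$. This gives the bound. It is attained if and only if equality holds in \eqref{eq:weighted} and every term equals $1$. The terms are the numbers $\binom{2n-m}{n-k}$ in \eqref{eq:vander}, and they all equal $1$ exactly when $2n-m\in\{0,1\}$.
\end{proof}

\begin{remark}
The recursion \eqref{eq:branch} is a linear version of the familiar branching argument for counting minimal vertex covers of a graph, and the bound resembles the set-pair inequality of Bollob\'as \cite{Bo1965}. The weights are suggested by B\'ezout's theorem, see \cite[Example 12.3.1]{Fu1998}. The equations $\phi(x)\phi(y)=0$ define a linear section of the Segre variety $\mathbb P^n\times\mathbb P^n$, which has degree $\binom{2n}{n}$, and for $p=q=1$ the weight $w(B,B^d)$ is the degree of $\mathbb P(B)\times\mathbb P(B^d)$.
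\end{remark}

\begin{remark}
Some assumption on the order is needed in Theorem \ref{thm:main}. In $\R^2$ with the cone $\{0\}$, two non-zero vectors $x,y$ are disjoint if and only if $x\ne\pm y$, and every line through the origin is a band.
\end{remark}

\section{Directed bands}\label{sec4}

In this section $K$ is closed and generating. We consider the following question from \cite[Section 4]{KLG2015}.

\begin{question}\label{q:dir}
Does $X$ have at most $2^{\dim X}$ directed bands?
\end{question}

By Theorem \ref{thm:main}, the answer is positive if $\dim X\le3$. In all higher dimensions it is negative.

\begin{example}
Let $n\ge3$ and equip
\[X=\{x\in\R^{n+2}\colon x_1+x_2=x_3+\cdots+x_{n+2}\}\]
with the coordinatewise order. Each coordinate functional defines a facet of $K$, and any $n+1$ of them are linearly independent. By Lemma \ref{lem:gp}, the non-trivial bands correspond to the sets $S\subseteq\{1,\ldots,n+2\}$ with $2\le|S|\le n$.

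A set $S$ is the zero set of a non-zero positive vector if and only if its complement meets both $\{1,2\}$ and $\{3,\ldots,n+2\}$. There are $3(2^n-1)$ such sets. All of them have at most $n$ elements, and $n+3$ of them have fewer than two. Including the trivial bands, $X$ therefore has
\[3\cdot2^n-n-4>2^{n+1}\]
directed bands. For $n=3$ we obtain a four-dimensional space with $17$ directed bands.
\end{example}

Much larger numbers come from cyclic polytopes, which von Stengel \cite{vS1999} used in a similar way to exceed a conjectured bound on the number of Nash equilibria. We write $f_{k-1}(P)$ for the number of $(k-1)$-dimensional faces of a polytope $P$. McMullen's upper bound theorem \cite{Mc1970} states that $f_{k-1}(P)\le f_{k-1}(C(m,n))$ for all $k$ and every $n$-dimensional polytope $P$ with $m$ vertices. Moreover, see \cite[Chapter 8]{Zi1995},
\begin{equation}\label{eq:h}
f_{k-1}(C(m,n))=\sum_{i=0}^{k}\binom{n-i}{k-i}h_i\qquad(0\le k\le n),
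\end{equation}
where $h_j=h_{n-j}=\binom{m-n-1+j}{j}$ for $0\le j\le n/2$. Let $\tau:=\frac12(1+\sqrt5)$.

\begin{theorem}\label{thm:gpdir}
Let $n\ge2$. The maximal number of directed bands in an $(n+1)$-dimensional space whose cone is in general position equals
\[g_n:=2+\max_{n<m\le2n}\ \sum_{k=m-n}^{n}f_{k-1}(C(m,n)).\]
There is a constant $c>0$ such that $c\,n^{-1}\tau^{5n/2}\le g_n\le2+2\tau^{5n/2}$ for all $n\ge2$.
\end{theorem}

The first values are $g_2=8$, $g_3=17$, $g_4=44$ and $g_5=124$, and $\tau^{5/2}=3.330\ldots$

\begin{proof}
Let $K$ be in general position with $m$ facets. Then the polytope $\Sigma$ is simplicial, so by Lemma \ref{lem:gp} there are $2+\sum_{k=m-n}^nf_{k-1}(\Sigma)$ directed bands. For $m>2n$ the sum is empty. The first assertion now follows from the upper bound theorem and Example \ref{ex:cyclic}.

Put $z:=1/\tau$, so that $1+z=\tau$, $2+z=\tau^2$ and $1-z=\tau^{-2}$. Abbreviate $f_{k-1}:=f_{k-1}(C(m,n))$. Since $z^{m-n-k}\ge1$ for $k\ge m-n$, formula \eqref{eq:h} yields
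\[\sum_{k=m-n}^nf_{k-1}\le z^{m-2n}\sum_{k=0}^nf_{k-1}z^{n-k}=z^{m-2n}\sum_{i=0}^nh_i\tau^{n-i}.\]
If $j\le n/2$ and $i\in\{j,n-j\}$, then $\tau^{n-i}\le\tau^{n-j}\le\tau^{3n/2}(1-z)^j$. Hence
\[\sum_{i=0}^nh_i\tau^{n-i}\le2\tau^{3n/2}\sum_{j=0}^\infty\binom{m-n-1+j}{j}(1-z)^j=2\tau^{3n/2}z^{n-m},\]
and the upper estimate follows.

For the lower estimate put $\nu:=\lfloor n/2\rfloor$, $j:=\lfloor z\nu\rfloor$, $k:=\nu+j$ and $m:=n+k$. Keeping only the term $i=\nu$ in \eqref{eq:h}, we get
\[g_n\ge f_{k-1}\ge\binom{\nu}{j}\binom{2\nu+j-1}{\nu}.\]
By Stirling's formula, the two factors are bounded below by constant multiples of
\[\frac{z^{-z\nu}(1-z)^{-(1-z)\nu}}{\sqrt\nu}=\frac{\tau^{(2-z)\nu}}{\sqrt\nu}
\quad\mbox{and}\quad
\frac{(2+z)^{(2+z)\nu}}{(1+z)^{(1+z)\nu}\sqrt\nu}=\frac{\tau^{(3+z)\nu}}{\sqrt\nu},\]
respectively. The product of these two expressions is $\tau^{5\nu}/\nu$.
\end{proof}

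Next we drop the assumption of general position. The cone may now have any number of facets or fail to be polyhedral, so the upper bound theorem does not give a bound in terms of $n$ directly. With $\nu=\lfloor n/2\rfloor$ as above, define
\[c_n:=\binom{n+\nu}{n}+\binom{2n-\nu-1}{n}.\]
By \eqref{eq:h}, this is the number of facets of $C(2n,n)$.

\begin{theorem}\label{thm:gendir}
Let $X$ have dimension $n+1\ge 3$ and a closed generating cone.
\begin{itemize}
\item[(i)] There are at most $c_n$ one-dimensional directed bands in $X$, and $X_{2n,n}$ has exactly $c_n$.
\item[(ii)] There are at most $C\cdot 2^{2n-n/(6\ln n)}$ directed bands in $X$, where $C$ is an absolute constant.
\end{itemize}
\end{theorem}

We need some preparation. Choose $V\subseteq\Lbar$ such that the symmetric bilinear forms $(x,y)\mapsto\phi(x)\phi(y)$, $\phi\in V$, are a basis of the span of all such forms with $\phi\in\Lbar$. By Theorem \ref{thm:rep}, $V$ determines disjointness, and
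\[|V|\le\binom{n+2}{2}.\]
This choice takes the place of the plastering lemma in \cite{KLG2015}. Carriers are now taken with respect to $V$, and we put $\omega:=\sum_{\phi\in V}\phi$.

We call $x\in B$ an \emph{inner point} of a non-trivial band $B$ if $\phi(x)>0$ for all $\phi\in\car(B)$. Then $\phi(x)\ge0$ for all $\phi\in V$, and $\omega(x)>0$. By \eqref{eq:car} we have $\{x\}^{dd}=B$, so distinct bands have no inner point in common. If $B$ is directed, the sum of a finite spanning set of positive vectors is an inner point.

For a linear subspace $L$ of $X$ and an integer $a\ge0$, let $\cB(L,a)$ be the set of non-trivial bands $B$ that have an inner point in $L$ and satisfy $\dim(B\cap L)=a+1$. This set is finite by Theorem \ref{thm:main}. The case $a=0$ of the next lemma adapts two ideas from proofs of the upper bound theorem: the division of the vertices into two halves in \cite{Mc1970}, and the linear independence argument of Alon and Kalai \cite{AK1985}.

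\begin{lemma}\label{lem:slice}
For all $L$ and $a$ one has $|\cB(L,a)|\le|V|^a\,c_n$.
\end{lemma}
\begin{proof}
First let $a=0$. For $B\in\cB(L,0)$ let $x_B\in L$ be the inner point of $B$ with $\omega(x_B)=1$. Choose $y_B\in B^d$ such that $\phi(y_B)\ne0$ for all $\phi\in\car(B^d)$. The points $x_B$ are distinct and the points $y_B$ are non-zero. So there are $\ell,\chi\in X'$ such that the numbers $\ell(x_B)$ are distinct and the numbers $\chi(y_B)$ are non-zero.

By \eqref{eq:car}, $L\cap Z(\car(B^d))=L\cap B=\R x_B$. Hence the restrictions to $L$ of the elements of $\car(B^d)$ span the annihilator of $x_B$ in $L'$, which has dimension at most $n$. This annihilator contains the restriction of $\ell-\ell(x_B)\omega$. So there are disjoint sets $I_B^+,I_B^-\subseteq\car(B^d)$ with $|I_B^+|+|I_B^-|\le n$, and numbers $\lambda_\phi>0$ depending on $B$, such that
\begin{equation}\label{eq:signs}
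\ell-\ell(x_B)\omega=\sum_{\phi\in I_B^+}\lambda_\phi\phi-\sum_{\phi\in I_B^-}\lambda_\phi\phi\qquad\mbox{on }L.
\end{equation}
For each $B$ we have $|I_B^-|\le\nu$ or $|I_B^+|\le n-\nu-1$.

For the bands with $|I_B^-|\le \nu$ consider the homogeneous polynomials
\[P_B:=\chi^{\nu-|I_B^-|}\prod_{\phi\in I_B^-}\phi\]
of degree $\nu$ on $X$. We have $P_B(y_B)\ne0$. Suppose that $P_B(y_D)\ne0$ for some $D\in\cB(L,0)$. Since $x_D\perp y_D$, every $\phi\in I_B^-$ vanishes at $x_D$. Evaluating \eqref{eq:signs} at $x_D$ then gives $\ell(x_D)\ge\ell(x_B)$. Thus, if these bands are ordered by the value of $\ell(x_B)$, the matrix $(P_B(y_D))$ is triangular with non-zero diagonal entries. The polynomials $P_B$ are therefore linearly independent, and there are at most $\binom{n+\nu}{n}$ of them.

The same argument with $-\ell$ in place of $\ell$ shows that at most $\binom{2n-\nu-1}{n}$ bands satisfy $|I_B^+|\le n-\nu-1$. Hence $|\cB(L,0)|\le c_n$.

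Now let $a\ge1$ and $B\in\cB(L,a)$. Take an inner point $x_B\in L$ with $\omega(x_B)=1$, and a non-zero $v\in B\cap L$ with $\omega(v)=0$. As $Z(V)=\{0\}$, some element of $\car(B)$ is negative at $v$. So there is a least $t_0>0$ for which some $\phi_B\in\car(B)$ vanishes at $x_B+t_0v$. The vectors $x_B+tv$ with $0\le t<t_0$ are inner points of $B$. On them $\omega$ equals $1$, and $\phi_B$ takes every value in $(0,\phi_B(x_B)]$.

Choose $\epsilon>0$ smaller than all the numbers $\phi_B(x_B)$, $B\in\cB(L,a)$, and put $L_\phi:=L\cap\ker(\phi-\epsilon\omega)$ for $\phi\in V$. Then $L_{\phi_B}$ contains an inner point of $B$ but does not contain $x_B$. It follows that $\dim(B\cap L_{\phi_B})=a$, and so
\[\cB(L,a)\subseteq\bigcup_{\phi\in V}\cB(L_\phi,a-1).\]
Induction on $a$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gendir}]
Every non-trivial directed band of dimension $a+1$ belongs to $\cB(X,a)$. For $a=0$, Lemma \ref{lem:slice} gives the bound in (i). By Lemma \ref{lem:gp}, the one-dimensional directed bands of $X_{2n,n}$ correspond to the $c_n$ facets of $C(2n,n)$.

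In (ii) we may assume that $n\ge4$, so that $|V|\le n^2$. Put $k:=\lfloor n/(6\ln n)\rfloor$. Since $\binom{n+\nu}{n}(\frac23)^n(\frac13)^\nu\le1$, we have $c_n\le2\binom{n+\nu}{n}\le2(27/4)^{n/2}$. By Lemma \ref{lem:slice}, the number of non-trivial directed bands of dimension at most $k$ does not exceed
\[c_n\sum_{a<k}n^{2a}\le c_n\,n^{2k}\le2(27/4)^{n/2}e^{n/3}\le2\cdot(3.7)^n.\]
By Theorem \ref{thm:weighted} with $p=k+1$ and $q=1$, there are at most $\binom{2n-k}{n-k}\le2^{2n-k}$ non-trivial bands of larger dimension. Adding these estimates and the two trivial bands gives (ii).
\end{proof}

By part (ii), the maximal number of directed bands is a vanishing fraction of the bound in Theorem \ref{thm:main} as $n\to\infty$. However, our results only place its exponential growth rate between $\tau^{5/2}$ and $4$. Cones in general position are extremal both in Theorem \ref{thm:main} and in Theorem \ref{thm:gendir}(i), which suggests the following replacement for Question \ref{q:dir}. We have not been able to answer it.

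\begin{question}
Does every space of dimension $n+1\ge3$ with a closed generating cone have at most $g_n$ directed bands?
\end{question}

\end{document}
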